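\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\D}{\mathcal{D}}

\title{\Large\bf Centers and cyclicity of discontinuous Li\'enard systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the center problem for the Li\'enard system $\dot x=-y+F^\pm(x)$, $\dot y=x$ for $\pm y>0$, which was left open by Coll, Prohens and Gasull in 1999. If $F^\pm$ are analytic, vanish at $0$ and satisfy $|(F^\pm)'(0)|<2$, then the origin is a center if and only if $F^++F^-\equiv0$ or both $F^\pm$ are even. In all other cases we give its order and stability. Writing the displacement map as a difference of two transition maps of one family and factoring out the intrinsic quantities, we also obtain the exact cyclicity of the origin for every polynomial system of this form. For degrees $N\ge n$ its maximum is $N+\lceil n/2\rceil-2$, and it increases by exactly one if a sliding segment is allowed to open. The results extend to nonlinear odd restoring forces, and the center criterion extends to all non-degenerate ones.
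\end{abstract}

\baselineskip 15pt
\parskip 6pt

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Oscillators with friction, relays or switched components obey different differential equations in different parts of the phase space. They are modelled by {\it Filippov systems} \cite{AFF,MD}. In the plane, two basic questions arise at a singular point around which the orbits turn. The {\it center problem} asks when all nearby orbits are closed, and the {\it cyclicity problem} asks how many limit cycles a perturbation can create from the point. Lyapunov constants for such points are available \cite{CGP,GT}, but each of them has to be computed separately. Answers that hold in every degree are therefore rare.

Among smooth systems, the Li\'enard system $\dot x=-y+F(x)$, $\dot y=x$ is the standard family in which both problems are solved. The origin is a center exactly when $F$ is even, and Cherkas \cite{CHE} extended this criterion to nonlinear restoring forces. For polynomials of degree $n$ the maximal cyclicity is $\lfloor(n-1)/2\rfloor$, see \cite{ZUP,BL}. The same number of limit cycles is produced by a small damping \cite{LMP}. In this paper we study the discontinuous counterpart
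\begin{equation}\label{sys}
(\dot x,\dot y)=Z(x,y)=\left\{
\begin{aligned}
&\big(-y+F^+(x),\,g(x)\big)&&{\rm if}~y>0,\\
&\big(-y+F^-(x),\,g(x)\big)&&{\rm if}~y<0.
\end{aligned}\right.
\end{equation}

Coll, Prohens and Gasull \cite{CPG} introduced two families of discontinuous Li\'enard systems with $g(x)=x$ and $F^\pm(x)=\mathcal O(x^2)$. For the family that switches on $x=0$ they solved the center problem, and small limit cycles of systems switching on that line were later studied in \cite{LH}. For the family \eqref{sys} they found two kinds of centers, namely $F^++F^-\equiv0$ and $F^\pm$ both even. They also obtained the form of the Lyapunov constants up to a doubly indexed family of unknown coefficients. The expected answer, that there are no other centers, follows if none of these coefficients vanishes. Gasull and Torregrosa \cite{GT} computed finitely many of them and found them nonzero. To the best of our knowledge the problem has remained open in arbitrary degree, and so has the cyclicity problem for \eqref{sys}.

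Later work on discontinuous Li\'enard systems has mostly taken two other directions. One counts the limit cycles detected by averaging, see for example \cite{MM,AM,AS}. A computation to a fixed order does not bound the cyclicity, since the higher orders may give more cycles. The other concerns piecewise linear systems, for which global upper bounds are now known \cite{XY,CJLL}. Neither direction decides the center problem for \eqref{sys}.

Our approach resembles that used in the study of grazing-sliding bifurcations by Chen, Fang and Li \cite{CFL}. They use a $\mathbb Z_2$-symmetry to express the displacement map near a figure eight loop as a difference of two transition maps of the upper subsystem. They then factor out the intrinsic quantities of the unfolding, and compute the coefficients by integrals weighted with the exponential of the divergence. System \eqref{sys} has no symmetry in general. However, a time-reversing reflection carries its lower subsystem to another member of the upper family, and this is enough for a similar scheme. The intrinsic quantities are now the odd coefficients of $F^++F^-$ and the {\it products} of its even coefficients with the odd coefficients of $F^-$.

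We obtain two results. First, we determine the sign of every coefficient left unknown in \cite{CPG}. Both signs occur, but zero does not. This settles the center problem, also for analytic $F^\pm$, for nonzero linear terms and for nonlinear $g$. Second, we find the exact cyclicity of every polynomial system \eqref{sys} with odd $g$. Here many products share one power of the amplitude and may cancel, so the usual division argument of Bautin \cite{BAU} does not apply directly. We replace it by a Newton polygon argument.

Section 2 fixes the terminology and Section 3 states the main theorems. Section 4 contains three lemmas on the transition map. The theorems are proved in Sections 5 and 6, and Section 7 gives a cubic example with the maximal number of limit cycles.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notions}

Consider a planar vector field that equals $Z^+$ for $y>0$ and $Z^-$ for $y<0$, where $Z^\pm$ are analytic near the origin $O$. The line $\Sigma=\{y=0\}$ is the {\it discontinuity boundary}. A point of $\Sigma$ is a {\it crossing point} if the second components of $Z^+$ and $Z^-$ are nonzero and have the same sign there. An interval on which they have opposite signs is a {\it sliding segment}. At a crossing point the orbits of the two subsystems are concatenated, see \cite{AFF,YAK}.

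A {\it crossing periodic orbit} is a closed orbit that meets $\Sigma$, and does so only at crossing points. It is a {\it crossing cycle} if it is isolated among such orbits. Its {\it multiplicity} is that of the corresponding fixed point of the return map, and it is {\it hyperbolic} if the multiplicity is one. In \eqref{sys} the second component is continuous. Hence there is no sliding segment, and under the assumptions of Section 3 every periodic orbit near $O$ is a crossing one.

Suppose that the orbits turn around $O$, and let $\mathcal R(r)$ be the first return map to the positive $x$-axis. The point $O$ is a {\it center} if $\mathcal R(r)\equiv r$ for small $r>0$. It is a {\it focus of order $\kappa$} if
\begin{equation}\label{order}
\mathcal R(r)=r+Vr^\kappa+\mathcal O(r^{\kappa+1}),\qquad V\ne0.
\end{equation}
The focus is stable for $V<0$ and unstable for $V>0$.

Finally, let $Z_0$ belong to a family $\mathcal F$ with finitely many parameters. The {\it cyclicity} ${\rm Cycl}(Z_0,\mathcal F)$ is the least integer $M$ for which there are a neighborhood of $O$ and a neighborhood of $Z_0$ in $\mathcal F$ such that every system in the latter has at most $M$ crossing cycles in the former.

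%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}

We consider \eqref{sys} under the following assumptions.
\begin{description}
\item[(H1)] $g$ is analytic near $0$ and odd, with $g'(0)=1$.
\item[(H2)] $F^\pm(x)=\sum_{i\ge1}a_i^\pm x^i$ are analytic near $0$, with $|a_1^\pm|<2$.
\end{description}
The inequality in {\bf(H2)} says that the linear part of each subsystem has non-real eigenvalues. The setting of \cite{CPG,GT} is $g(x)=x$ and $a_1^\pm=0$.

Throughout the paper $p$ denotes a positive even integer and $q$ a positive odd integer. Let $\sigma_i:=a_i^++a_i^-$ and, with the convention $\min\emptyset=\infty$, let
\begin{equation}\label{indices}
\begin{gathered}
s_*:=\min\{q:\sigma_q\ne0\},\qquad p_*:=\min\{p:\sigma_p\ne0\},\qquad q_*:=\min\{q:a_q^-\ne0\},\\
\kappa:=\min\{s_*,\,p_*+q_*-1\}.
\end{gathered}
\end{equation}
We also introduce the numbers
\begin{equation}\label{Cpq}
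C_{p,q}:=\frac{4}{p+q+2}+(q-p)\int_0^\pi\cos^{q+1}\phi\int_0^\phi\cos^{p+1}\psi\,d\psi\,d\phi.
\end{equation}

\begin{thm}\label{thm-center}
Assume {\bf(H1)} and {\bf(H2)}. Then $O$ is a center of \eqref{sys} if and only if
\begin{equation}\label{center}
F^++F^-\equiv0\qquad or\qquad F^+~and~F^-~are~both~even.
\end{equation}
Otherwise $\kappa<\infty$ and $O$ is a focus of order $\kappa$. The constant $V$ in \eqref{order} satisfies the following.
\begin{itemize}
\item[{\rm(1)}] If $\kappa$ is odd, then $V$ has the sign of $\sigma_\kappa$. For $a_1^\pm=0$ it equals $\sigma_\kappa\int_0^\pi\cos^{\kappa+1}\phi\,d\phi$.
\item[{\rm(2)}] If $\kappa$ is even, then $V$ has the sign of $(p_*-q_*-2)\,\sigma_{p_*}a^-_{q_*}$. For $a_1^\pm=0$ it equals $-C_{p_*,q_*}\sigma_{p_*}a^-_{q_*}$.
\end{itemize}
\end{thm}

The factor $p_*-q_*-2$ is odd and hence nonzero. Up to notation, the $C_{p,q}$ with $q\ge3$ are the coefficients left unknown in \cite{CPG}. The center criterion does not need the oddness of $g$.

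\begin{cor}\label{cor-g}
Let $g$ and $F^\pm$ be analytic and vanish at $0$, with $(F^\pm)'(0)^2<4g'(0)$. Let $z(x)=-x+\mathcal O(x^2)$ be the analytic involution defined by $\int_x^{z(x)}g(\xi)\,d\xi=0$. Then $O$ is a center of \eqref{sys} if and only if $F^++F^-\equiv0$, or $F^+\circ z=F^+$ and $F^-\circ z=F^-$.
\end{cor}

Theorem~\ref{thm-center} and Corollary~\ref{cor-g} are proved in Section 5.

Next we fix $g$ satisfying {\bf(H1)} and integers $N\ge n\ge1$. Let $\mathcal L_{N,n}$ be the family of systems \eqref{sys} that satisfy {\bf(H2)} and in which $F^\pm$ are polynomials with $\deg F^+\le N$ and $\deg F^-\le n$. The restriction $N\ge n$ is harmless, because the rotation $(x,y)\to(-x,-y)$ exchanges the two degrees. We also consider the larger family $\mathcal L^s_{N,n}$ of systems
\begin{equation}\label{sysb}
(\dot x,\dot y)=\left\{
\begin{aligned}
&\big(-y+F^+(x-b),\,g(x-b)\big)&&{\rm if}~y>0,\\
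&\big(-y+F^-(x),\,g(x)\big)&&{\rm if}~y<0,
\end{aligned}\right.
\end{equation}
where $b$ is an additional small parameter. For $b\ne0$ there is a sliding segment between $O$ and $(b,0)$. Thus $b$ plays the role that the position of the fold plays in \cite{CFL}.

Let $P$ be the largest even integer not exceeding $N$, and $Q$ the largest odd integer not exceeding $n$. For $Z\in\mathcal L_{N,n}$ put $\bar p:=\min\{p_*,P\}$, $\bar q:=\min\{q_*,Q\}$ and
\begin{equation}\label{E}
E(Z):=\{k~{\rm odd}:1\le k\le\min\{N,\kappa\}\}\cup\{k~{\rm even}:2\le k\le\min\{\bar p+\bar q-1,\kappa\}\}.
\end{equation}

\begin{thm}\label{thm-cycl}
For every $Z_0\in\mathcal L_{N,n}$, whether $O$ is a center or a focus,
$$
{\rm Cycl}(Z_0,\mathcal L_{N,n})=\#E(Z_0)-1,\qquad {\rm Cycl}(Z_0,\mathcal L^s_{N,n})=\#E(Z_0).
$$
These numbers remain upper bounds when the cycles are counted with multiplicity, and they are attained by hyperbolic cycles.
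\end{thm}

\begin{cor}\label{cor-max}
The maximum over $Z_0\in\mathcal L_{N,n}$ of the cyclicity is $N+\lceil n/2\rceil-2$ in $\mathcal L_{N,n}$ and $N+\lceil n/2\rceil-1$ in $\mathcal L^s_{N,n}$. Both are attained at $F^\pm\equiv0$. If $g(x)=x$, then for every $R>0$ there is $\varepsilon>0$ such that these numbers also bound the number of crossing cycles in the disc $x^2+y^2<R^2$, provided that $|b|$ and all $|a_i^\pm|$ are less than $\varepsilon$.
\end{cor}

For $N=n$ the two maxima are $\lfloor(3n-3)/2\rfloor$ and $\lfloor(3n-1)/2\rfloor$, about three times the value for smooth systems. The last assertion shows that, within these families, no order of averaging at the linear center can give more cycles. We make no claim about large cycles when the damping is not small. Theorem~\ref{thm-cycl} and Corollary~\ref{cor-max} are proved in Section 6.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
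\section{Preliminary lemmas}

Let $F(x)=\sum_{i\ge1}a_ix^i$ be analytic with $|a_1|<2$. For small $r>0$, the forward orbit of $(-y+F(x),g(x))$ from $(r,0)$ enters $y>0$ and first returns to $\Sigma$ at a point $(-\Pi(r;F),0)$. We call $\Pi(\cdot\,;F)$ the {\it transition map} of $F$.

To describe it, fix $N\ge1$ and consider the auxiliary system
\begin{equation}\label{aux}
\dot x=-y+\sum_{i=1}^N\alpha_ix^i,\qquad \dot y=g(rx)/r,
\end{equation}
whose second equation is $\dot y=x$ for $r=0$. Let $(-W(\alpha,r),0)$ be the first return to $\Sigma$ of its orbit from $(1,0)$. We write $\partial_i=\partial/\partial\alpha_i$ and $e_1=(1,0,\dots,0)$.

\begin{lm}\label{lm-basic}
The following statements hold under {\bf(H1)}.
\begin{itemize}
\item[{\rm(1)}] For each $A\in(0,2)$ there is $\eta>0$ such that $W$ is analytic on the box given by $|\alpha_1|\le A$, $|\alpha_i|\le\eta$ for $i\ge2$, and $|r|\le\eta$. In this box $W=1$ whenever $\alpha_q=0$ for all odd $q$.
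\item[{\rm(2)}] $\Pi(r;F)$ extends analytically to $r=0$, with $\Pi(0;F)=0$ and $\Pi'(0;F)>0$. Its Taylor polynomial of degree $K$ depends only on $a_1,\dots,a_K$ and $g$. If $\deg F\le N$, then
\begin{equation}\label{PiW}
\Pi(r;F)=r\,W\big((a_1,a_2r,\dots,a_Nr^{N-1}),r\big).
\end{equation}
\end{itemize}
\end{lm}

\begin{proof}
For $\alpha=\alpha_1e_1$ and $r=0$, system \eqref{aux} is linear. Put
\begin{equation}\label{gamma}
\omega:=\sqrt{1-\alpha_1^2/4},\qquad \gamma:=\frac{\alpha_1}{2\omega}.
\end{equation}
The orbit from $(1,0)$ is
\begin{equation}\label{linear}
x(t)=e^{\gamma\omega t}(\cos\omega t+\gamma\sin\omega t),\qquad y(t)=\omega^{-1}e^{\gamma\omega t}\sin\omega t.
\end{equation}
It returns to $\Sigma$ transversally at $T=\pi/\omega$, and $W=e^{\gamma\pi}$. The Implicit Function Theorem and the compactness of $[-A,A]$ give the analyticity in (1). If all $\alpha_q$ vanish, then \eqref{aux} is invariant under $(x,y,t)\to(-x,y,-t)$, because $g$ is odd. For small $\eta$ the orbit from $(1,0)$ is close to the upper unit semicircle and meets the $y$-axis. It is therefore symmetric and returns at $(-1,0)$.

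The substitution $(x,y)\to(rx,ry)$ turns $(-y+F(x),g(x))$ into $(-y+F(rx)/r,\,g(rx)/r)$, which is analytic in $r$ and linear for $r=0$. Hence $\Pi(r;F)/r$ is analytic and positive at $r=0$, and \eqref{PiW} holds for polynomials. Changing $F$ by $\mathcal O(x^{K+1})$ changes the scaled field by $\mathcal O(r^K)$, and so changes $\Pi$ by $\mathcal O(r^{K+1})$.
\end{proof}

The next lemma gives the signs of the first derivatives of $W$ at the linear systems.

\begin{lm}\label{lm-first}
Let $|\alpha_1|<2$. Then $\partial_qW(\alpha_1e_1,0)>0$ for every odd $q\le N$, and $\partial_qW(0,0)=\int_0^\pi\cos^{q+1}\phi\,d\phi$. For every even $p\le N$ and $\alpha_1\ne0$,
$$
\sgn\partial_pW(\alpha_1e_1,0)=\sgn\big((3-p)\alpha_1\big).
$$
\end{lm}

\begin{proof}
Let $X$ be the vector field \eqref{aux} with $r=0$, and let $\xi(t)$ be the derivative with respect to $\alpha_k$ of its solution from $(1,0)$. The function $w=\det(X,\xi)$ satisfies $\dot w=({\rm div}X)\,w-x^{k+1}$ and $w(0)=0$. At the return time it equals $-W\partial_kW$. This gives the weighted integral used in \cite{CFL}, which here reads
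$$
W\,\partial_kW=\int_0^T\exp\Big(\int_t^T{\rm div}X\,ds\Big)\,x(t)^{k+1}dt.
$$
At $\alpha=\alpha_1e_1$ we have ${\rm div}X=2\gamma\omega$. Inserting \eqref{linear}, we get
\begin{equation}\label{Jk}
\partial_kW(\alpha_1e_1,0)=\frac{e^{\gamma\pi}}{\omega}\int_0^\pi e^{(k-1)\gamma\phi}c(\phi)^{k+1}d\phi,\qquad c(\phi):=\cos\phi+\gamma\sin\phi.
\end{equation}
The assertions for odd $k$ follow.

Let now $k=p$ be even and $\gamma\ne0$. Put $\nu:=(p-1)\gamma$, and for odd $m\ge1$ define $K_m$ by
$$
\int_0^\pi e^{\nu\phi}c(\phi)^md\phi=\gamma\,(1+e^{\nu\pi})K_m.
$$
Since $\gamma$ has the sign of $\alpha_1$, we must show that $K_{p+1}$ has the sign of $3-p$. From $c''=-c$ and $c^2+c'^2=1+\gamma^2$ we obtain
$$
(c^m)''=m(m-1)(1+\gamma^2)c^{m-2}-m^2c^m.
$$
Multiply by $e^{\nu\phi}$ and integrate by parts twice, using $(c,c')=(1,\gamma)$ at $0$ and $(c,c')=(-1,-\gamma)$ at $\pi$. The result is
\begin{equation}\label{rec}
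(m^2+\nu^2)K_m=m(m-1)(1+\gamma^2)K_{m-2}+m-p+1,
\end{equation}
where the first term on the right is absent for $m=1$.

For $p=2$ this gives $K_1=0$ and $K_3=2/(9+\gamma^2)>0$. For $p\ge4$, induction on $m$ shows that $K_m<0$ for $m\le p-3$. Taking $m=p-3$ and then $m=p-1$ in \eqref{rec}, we find
$$
K_{p-3}\le\frac{-2}{(p-3)^2+\nu^2}\le\frac{-2}{(p-1)^2(1+\gamma^2)},\qquad K_{p-1}=\frac{p-2}{p-1}K_{p-3}.
$$
Finally, $m=p+1$ yields
$$
\big((p+1)^2+\nu^2\big)K_{p+1}\le2-\frac{2(p+1)p(p-2)}{(p-1)^3}=-\frac{2(2p^2-5p+1)}{(p-1)^3}<0.\qedhere
$$
\end{proof}

At $\alpha=0$ the derivatives $\partial_pW$ vanish, and the mixed second derivatives take their place.

\begin{lm}\label{lm-second}
For even $p\le N$ and odd $q\le N$ we have $\partial_p\partial_qW(0,0)=C_{p,q}$. Moreover,
$$
C_{p,q}>0\quad if~~p\le q+1,\qquad\qquad C_{p,q}<0\quad if~~p\ge q+3.
$$
\end{lm}

\begin{proof}
Let $B(x)=\sum\alpha_ix^i$. In polar coordinates, \eqref{aux} with $r=0$ becomes
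$$
\frac{d\rho}{d\phi}=\frac{\cos\phi\,B(\rho\cos\phi)}{1-\rho^{-1}\sin\phi\,B(\rho\cos\phi)}
=\cos\phi\,B(\rho\cos\phi)+\frac{\sin\phi\cos\phi}{\rho}B(\rho\cos\phi)^2+\mathcal O(\|\alpha\|^3),
$$
and $W=\rho(\pi)$ for the solution with $\rho(0)=1$. Put $S_k(\phi):=\int_0^\phi\cos^{k+1}\psi\,d\psi$. Then $\rho=1+\sum\alpha_kS_k+\mathcal O(\|\alpha\|^2)$. Substituting this into the right-hand side and collecting the terms in $\alpha_p\alpha_q$, we get
$$
\partial_p\partial_qW(0,0)=\int_0^\pi\big(2\sin\phi\cos^{p+q+1}\phi+p\,S_p'S_q+q\,S_q'S_p\big)d\phi.
$$
The first term contributes $4/(p+q+2)$, since $p+q+1$ is even. As $S_p(0)=S_p(\pi)=0$, integration by parts gives $\int_0^\pi S_p'S_q\,d\phi=-I$, where $I:=\int_0^\pi S_q'S_p\,d\phi$. Hence the derivative equals $4/(p+q+2)+(q-p)I=C_{p,q}$.

Both $S_p$ and $S_q'$ are invariant under $\phi\to\pi-\phi$, so $I=2\int_0^{\pi/2}S_q'S_p\,d\phi>0$. In particular $C_{p,q}>0$ for $p<q$.

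Let $p>q$, and put $w_m:=\int_0^{\pi/2}\cos^m\phi\,d\phi$. These numbers decrease and satisfy Wallis' identity $w_{m-1}w_m=\pi/(2m)$. Therefore $\pi/(2m+2)<w_m^2<\pi/(2m)$. On $[0,\pi/2]$ we have $0\le S_p'\le S_q'$ and $0\le S_p\le S_q$, so
$$
\frac{\pi}{2(p+2)}<w_{p+1}^2=2\int_0^{\pi/2}S_p'S_p\,d\phi\le I\le2\int_0^{\pi/2}S_q'S_q\,d\phi=w_{q+1}^2<\frac{\pi}{2(q+1)}.
$$
If $p=q+1$, then
$$
C_{p,q}>\frac{4}{2q+3}-\frac{\pi}{2(q+1)}>0,
$$
because $(8-2\pi)q>3\pi-8$ for $q\ge1$. If $p\ge q+3$, then
$$
C_{p,q}<\frac{4}{p+2}-\frac{3\pi}{2(p+2)}<0.
$$
Since $p-q$ is odd, all cases are covered.
\end{proof}

Thus the sign of $C_{p,q}$ changes across $p-q=2$, a value which parity excludes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm-center}}

We work with \eqref{sysb}, which reduces to \eqref{sys} for $b=0$. The reflection $(x,y,t)\to(x,-y,-t)$ carries the lower subsystem to $(-y-F^-(x),g(x))$. Hence its backward orbit from $(r,0)$ first meets $\Sigma$ at $(-\Pi(r;-F^-),0)$. The forward orbit of the upper subsystem from $(r,0)$, $r>b$, first meets $\Sigma$ at $(b-\Pi(r-b;F^+),0)$. We therefore define the {\it displacement map}
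\begin{equation}\label{disp}
\D(r):=\Pi(r-b;F^+)-b-\Pi(r;-F^-).
\end{equation}
It is analytic near $r=0$ for small $b$.

\begin{lm}\label{lm-corr}
For small $b$, the crossing periodic orbits of \eqref{sysb} near $O$ correspond bijectively, with multiplicities, to the small zeros $r>\max\{0,b\}$ of $\D$. For $b=0$,
\begin{equation}\label{RD}
\mathcal R(r)-r=\frac{\D(r)}{\Pi'(0;-F^-)+\mathcal O(r)}.
\end{equation}
\end{lm}

\begin{proof}
Near $O$, orbits cross $\Sigma$ upwards for $x>\max\{0,b\}$ and downwards for $x<\min\{0,b\}$. Where the return map $\mathcal R$ through crossing points is defined, it satisfies
$$
\Pi(\mathcal R(r);-F^-)-\Pi(r;-F^-)=\D(r).
$$
Since $\Pi'>0$, the difference $\mathcal R(r)-r$ is $\D(r)$ times a positive analytic function, and \eqref{RD} follows. The map $\mathcal R$ is increasing, so its periodic points are fixed points. Conversely, if $\D(r)=0$ and $r>\max\{0,b\}$, then the two arcs from $(r,0)$ end at the same point of $\Sigma$. Its abscissa is less than both $0$ and $b$, so it is a crossing point.
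\end{proof}

We now factor the intrinsic quantities out of $\D$.

\begin{lm}\label{lm-dec}
For the systems of $\mathcal L^s_{N,n}$,
\begin{equation}\label{dec}
\D(r)=-b\,u_0+\sum_{q\le N}\sigma_q\,r^qu_q-\sum_{p\le N,\ q\le n}\sigma_pa_q^-\,r^{p+q-1}u_{p,q},
\end{equation}
where $u_0,u_q,u_{p,q}$ are analytic functions of $r$, $b$ and the coefficients $a_i^\pm$, defined near the set $r=b=0$. On this set they have the following properties.
\begin{itemize}
\item[{\rm(1)}] $u_0>0$ and $u_q>0$. If $a_1^\pm=0$, then $u_0=2$ and $u_q=\int_0^\pi\cos^{q+1}\phi\,d\phi$.
\item[{\rm(2)}] If $q\le q_*$, then $u_{p,q}$ has the sign of $q+2-p$. If $a_1^-=0$, then $u_{p,q}=C_{p,q}$.
\end{itemize}
\end{lm}

\begin{proof}
First, $\Pi(r-b;F^+)-b-\Pi(r;F^+)=-b\,u_0$ with
$$
u_0:=1+\int_0^1\Pi'(r-tb;F^+)\,dt.
$$
It remains to expand $\Pi(r;F^+)-\Pi(r;-F^-)$. Put $\alpha_i:=-a_i^-r^{i-1}$ and $\delta_i:=\sigma_ir^{i-1}$. By \eqref{PiW} this difference equals $r\,[W(\alpha+\delta)-W(\alpha)]$, where we omit the last argument of $W$. Split $\alpha=\alpha^e+\alpha^o$ and $\delta=\delta^e+\delta^o$ into the parts with even and odd indices. For small $r$, all the points used below lie in a box as in Lemma~\ref{lm-basic}(1).

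Changing the odd components, we get
$$
W(\alpha+\delta)-W(\alpha+\delta^e)=\sum_q\delta_qu_q,\qquad u_q:=\int_0^1\partial_qW(\alpha+\delta^e+t\delta^o)\,dt.
$$
By Lemma~\ref{lm-basic}(1), $\partial_pW$ vanishes at every point whose odd components are zero. Hence
$$
W(\alpha+\delta^e)-W(\alpha)=\sum_p\delta_p\int_0^1\partial_pW(\alpha+t\delta^e)\,dt=\sum_{p,q}\delta_p\alpha_qu_{p,q},
$$
where
$$
u_{p,q}:=\int_0^1\!\!\int_0^1\partial_p\partial_qW(\alpha^e+t\delta^e+t'\alpha^o)\,dt\,dt'.
$$
Adding the two identities and multiplying by $r$ gives \eqref{dec}.

At $r=0$ only the first components of $\alpha$ and $\delta$ survive. Statement (1) then follows from Lemmas~\ref{lm-basic} and \ref{lm-first}. Moreover,
$$
u_{p,q}=\int_0^1\partial_p\partial_qW(t'\alpha_1e_1,0)\,dt',\qquad\alpha_1=-a_1^-.
$$
If $a_1^-=0$, this is $C_{p,q}$, and Lemma~\ref{lm-second} gives its sign. If $a_1^-\ne0$, then $q\le q_*$ forces $q=1$. In this case $u_{p,1}=\partial_pW(\alpha_1e_1,0)/\alpha_1$, which has the sign of $3-p$ by Lemma~\ref{lm-first}.
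\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm-center}}]
Here $b=0$. By \eqref{indices}, $\kappa=\infty$ means that $s_*=\infty$ and that $p_*=\infty$ or $q_*=\infty$. If $s_*=p_*=\infty$, then $F^++F^-\equiv0$. If $s_*=q_*=\infty$, then $F^-$ and $F^++F^-$ are even. The converses are clear, so $\kappa=\infty$ is equivalent to \eqref{center}.

By Lemma~\ref{lm-basic}(2), the Taylor polynomial of degree $K$ of $\D$ does not change when $F^\pm$ are truncated at degree $K$. We may therefore compute it from \eqref{dec} with $N=n=K$. If $\kappa=\infty$, all $\sigma_q$ and all products $\sigma_pa_q^-$ vanish. Then every Taylor polynomial of $\D$ is zero, so $\D\equiv0$ and $O$ is a center.

Suppose that $\kappa<\infty$, and take $K=\kappa$. Among the nonzero terms of the first sum in \eqref{dec}, the least exponent is $s_*$, which is odd. Among those of the second sum it is $p_*+q_*-1$, which is even and belongs only to the pair $(p_*,q_*)$. Thus exactly one nonzero term has exponent $\kappa$, and none has a smaller exponent. The coefficient of $r^\kappa$ in $\D$ is accordingly
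$$
\sigma_\kappa u_\kappa\big|_{r=0}\quad{\rm for~odd}~\kappa,\qquad\qquad-\sigma_{p_*}a^-_{q_*}u_{p_*,q_*}\big|_{r=0}\quad{\rm for~even}~\kappa.
$$
By Lemma~\ref{lm-dec} it is nonzero and has the sign stated in the theorem. Formula \eqref{RD} shows that $O$ is a focus of order $\kappa$ and that $V$ has the same sign. If $a_1^\pm=0$, then $\Pi'(0;-F^-)=1$, and Lemma~\ref{lm-dec} gives the stated values of $V$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor-g}}]
We use the classical change of variable
$$
v=\sgn(x)\Big(2\int_0^xg(\xi)\,d\xi\Big)^{1/2},
$$
which is analytic and invertible near $0$. After division by the positive function $g(x)/v$, system \eqref{sys} becomes $\dot v=-y+F^\pm(x(v))$, $\dot y=v$. The new linear coefficients are $(F^\pm)'(0)/\sqrt{g'(0)}$, so {\bf(H1)} and {\bf(H2)} hold. The involution $z$ becomes $v\to-v$, and Theorem~\ref{thm-center} gives the result.
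\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm-cycl}}

We treat the two families together. Fix $Z_0\in\mathcal L_{N,n}$, and put $\widehat E:=E(Z_0)$ for $\mathcal L_{N,n}$ and $\widehat E:=E(Z_0)\cup\{0\}$ for $\mathcal L^s_{N,n}$. We have to show that the cyclicity is $\#\widehat E-1$.

The upper bound rests on the following observation. At any given scale of $r$, the largest terms of \eqref{dec} cannot all cancel, because the coefficients $\sigma_pa_q^-$ form a matrix of rank at most one. The proof is a Newton polygon argument. The related use of integral dependence in bounding cyclicity goes back to \cite{HRT}.

\begin{lm}\label{lm-upper}
Let $Z_j\to Z_0$ in the family under consideration, and let $\D_j\not\equiv0$ be the displacement maps. Suppose that $\D_j$ has zeros $0<r_{j,1}\le\dots\le r_{j,M}$, listed with multiplicity, and that $r_{j,M}\to0$. Then $M\le\#\widehat E-1$.
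\end{lm}

\begin{proof}
In this proof $p_*,q_*,\bar p,\bar q$ and $\kappa$ refer to $Z_0$. We first shorten the second sum in \eqref{dec}. If $q_*<\infty$, then $a^-_{q_*}\ne0$ near $Z_0$. For $q>q_*$ we can write
$$
\sigma_pa_q^-r^{p+q-1}u_{p,q}=\sigma_pa_{q_*}^-r^{p+q_*-1}\cdot\frac{a_q^-}{a_{q_*}^-}\,r^{q-q_*}u_{p,q}
$$
and add the last factor to $u_{p,q_*}$. This does not change the value of $u_{p,q_*}$ at $r=0$. If $p_*<\infty$, the terms with $p>p_*$ are absorbed in the same way. Hence, near $Z_0$,
\begin{equation}\label{short}
\D(r)=\sum_\tau c_\tau\,r^{k(\tau)}u_\tau(r),
\end{equation}
where the terms are of three kinds:
\begin{itemize}
\item $\tau=0$, with $c_\tau=-b$ and $k(\tau)=0$, present only for $\mathcal L^s_{N,n}$;
\item $\tau=q\le N$, with $c_\tau=\sigma_q$ and $k(\tau)=q$;
\item $\tau=(p,q)$ with $p\le\bar p$ and $q\le\bar q$, with $c_\tau=-\sigma_pa_q^-$ and $k(\tau)=p+q-1$.
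\end{itemize}
The functions $u_\tau$ are holomorphic in $r$ on a fixed disc and continuous in the parameters. By Lemma~\ref{lm-dec}, their values $u_\tau^0$ at $r=0$ and $Z=Z_0$ are all nonzero.

Passing to a subsequence, we may assume that each ratio $r_{j,i}/r_{j,i+1}$ converges. We put two consecutive zeros in the same {\it cluster} if the limit is positive. Fix a cluster, let $\rho_j$ be its smallest element, and let $c_{\tau,j}$ be the coefficients of \eqref{short} for $Z_j$. Since $\D_j\not\equiv0$,
$$
T_j:=\max_\tau|c_{\tau,j}|\rho_j^{k(\tau)}>0.
$$
Along a further subsequence, common to all clusters, the limits $\hat c_\tau:=\lim c_{\tau,j}\rho_j^{k(\tau)}/T_j$ exist. Then
$$
\frac{\D_j(\rho_j\zeta)}{T_j}\longrightarrow H(\zeta):=\sum_\tau\hat c_\tau u_\tau^0\,\zeta^{k(\tau)}
$$
uniformly on compact subsets of $\mathbb C$. Call $\tau$ {\it dominant} for the cluster if $\hat c_\tau\ne0$. At least one term is dominant. Let $k^-$ and $k^+$ be the least and the greatest exponent of a dominant term.

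{\it The exponents of dominant terms belong to $\widehat E$.} By \eqref{E} we only need to check that they do not exceed $\kappa$ when $\kappa<\infty$. In that case one term of exponent $\kappa$ has a coefficient bounded away from zero. All coefficients are bounded and $\rho_j\to0$, so no term of greater exponent is dominant.

{\it The polynomial $H$ is not zero.} It suffices to show that only one dominant term has exponent $k^-$. This is clear if $k^-$ is zero or odd. Otherwise, suppose that $(p,q)$ and $(p',q')$ are both dominant with exponent $k^-$, where $p<p'$ and hence $q'<q$. The product form of the coefficients gives
$$
\hat c_{(p,q')}\,\hat c_{(p',q)}=\hat c_{(p,q)}\,\hat c_{(p',q')}\ne0.
$$
Thus $(p,q')$ is dominant. Its exponent is less than $k^-$, a contradiction.

The zeros of the cluster, divided by $\rho_j$, converge to positive numbers. By Hurwitz's theorem, $H$ has at least as many positive zeros, counted with multiplicity, as the cluster has elements. By Descartes' rule of signs, the cluster therefore has at most
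\begin{equation}\label{count}
\#\big(\widehat E\cap[k^-,k^+]\big)-1
\end{equation}
elements.

{\it The intervals $[k^-,k^+]$ of different clusters have disjoint interiors.} Let $\tau$ be dominant at the scale $\rho_j$ and $\tau'$ at a scale $\rho_j'$ with $\rho_j'/\rho_j\to\infty$. For some constant $C$ and all large $j$, the coefficients $c_{\tau,j},c_{\tau',j}$ are nonzero and
$$
|c_{\tau',j}|\rho_j^{k(\tau')}\le C|c_{\tau,j}|\rho_j^{k(\tau)},\qquad
|c_{\tau,j}|(\rho_j')^{k(\tau)}\le C|c_{\tau',j}|(\rho_j')^{k(\tau')}.
$$
Multiplying these inequalities gives $(\rho_j'/\rho_j)^{k(\tau)-k(\tau')}\le C^2$. Hence $k(\tau)\le k(\tau')$.

The number \eqref{count} is the number of gaps between consecutive elements of $\widehat E$ that lie in $[k^-,k^+]$. No gap is counted for two clusters, so $M\le\#\widehat E-1$.
\end{proof}

For the lower bound we lower the order of the focus step by step, as in \cite{BAU}.

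\begin{lm}\label{lm-step}
Let $Z\in\mathcal L_{N,n}$ and $k\in E(Z)$ with $k<\kappa(Z)$. Then arbitrarily close to $Z$ there are systems $Z'\in\mathcal L_{N,n}$ with $\kappa(Z')=k$ and $E(Z')=E(Z)\cap[1,k]$, for which the constant $V$ has either prescribed sign.
\end{lm}

\begin{proof}
If $k$ is odd, then $k\le N$ and $\sigma_k=0$. We add $\pm\varepsilon$ to $a_k^+$. This makes $s_*=k$ and leaves $p_*$ and $q_*$ unchanged. Theorem~\ref{thm-center}(1) gives the assertion.

If $k$ is even, then $2\le k\le\bar p+\bar q-1$, so we can choose $p\le\bar p$ and $q\le\bar q$ with $p+q-1=k$. Since $k<p_*+q_*-1$, at least one of $\sigma_p$ and $a_q^-$ is zero. If $\sigma_p=0$, we add $\pm\varepsilon$ to $a_p^+$. If $a_q^-=0$, we add $\pm\varepsilon$ to $a_q^-$ and subtract the same amount from $a_q^+$, which is possible because $q\le n\le N$. The new system has $p_*=p$, $q_*=q$ and the same $s_*>k$. Hence $\kappa(Z')=k$, and $E(Z')$ consists of the odd numbers up to $\min\{N,k\}$ and the even numbers up to $k$. This set is $E(Z)\cap[1,k]$. The sign of $\sigma_pa_q^-$ is at our disposal, and so is that of $V$ by Theorem~\ref{thm-center}(2).
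\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm-cycl}}]
A system with $\D\equiv0$ has no crossing cycle near $O$. Hence, by Lemmas~\ref{lm-corr} and \ref{lm-upper}, there are neighborhoods of $O$ and of $Z_0$ in which at most $\#\widehat E-1$ crossing cycles occur, counted with multiplicity. Otherwise we could choose a sequence contradicting Lemma~\ref{lm-upper}.

For the lower bound, write $E(Z_0)=\{k_1<\dots<k_m\}$. If $\kappa(Z_0)<\infty$, then $\kappa(Z_0)=k_m$ and we put $Z^{(m)}:=Z_0$. If $\kappa(Z_0)=\infty$, Lemma~\ref{lm-step} provides a system $Z^{(m)}$ of order $k_m$, arbitrarily close to $Z_0$, with $E(Z^{(m)})=E(Z_0)$. Choose an arbitrarily small $r_m>0$ at which the displacement map of $Z^{(m)}$ has the sign of its leading coefficient.

Suppose that $i>1$ and that $Z^{(i)}$ has order $k_i$ and $E(Z^{(i)})=\{k_1,\dots,k_i\}$. Suppose also that its displacement map has alternating signs at points $r_i<\dots<r_m$, with the sign of the leading coefficient at $r_i$. By Lemma~\ref{lm-step} there is a system $Z^{(i-1)}$ of order $k_{i-1}$ whose leading coefficient has the opposite sign. We take it so close to $Z^{(i)}$ that the signs at $r_i,\dots,r_m$ persist. Then we choose $r_{i-1}\in(0,r_i)$ at which the new displacement map has the sign of its leading coefficient.

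After $m-1$ steps we have a system in $\mathcal L_{N,n}$, arbitrarily close to $Z_0$, whose displacement map changes sign $m-1$ times in $(0,r_m)$. The resulting zeros are isolated by analyticity, so they give $m-1$ crossing cycles.

In $\mathcal L^s_{N,n}$ one more cycle is created by a pseudo-Hopf bifurcation \cite{YAK,CLV}. Indeed, by \eqref{disp},
$$
\D(b)=-b-\Pi(b;-F^-)<0\quad{\rm for}~b>0,\qquad\qquad\D(0)=\Pi(-b;F^+)-b>0\quad{\rm for}~b<0.
$$
We take $b$ with the sign of $\D(r_1)$, and so small that $|b|<r_1$ and the signs at $r_1,\dots,r_m$ persist. This gives a further zero in $(\max\{0,b\},r_1)$.

In both families the number of distinct cycles obtained equals the upper bound, which counts multiplicities. Hence all of them are hyperbolic.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor-max}}]
By \eqref{E}, each $E(Z_0)$ is contained in the set consisting of the odd numbers in $[1,N]$ and the even numbers in $[2,P+Q-1]$. Equality holds for $F^\pm\equiv0$. This set has
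$$
\lceil N/2\rceil+\lfloor N/2\rfloor+\lceil n/2\rceil-1=N+\lceil n/2\rceil-1
$$
elements, which gives the two maxima.

Let $g(x)=x$. Theorem~\ref{thm-cycl} at $F^\pm\equiv0$ gives the bounds in some disc of radius $R_0$, for all sufficiently small parameters. The scaling by $\Lambda=R/R_0$ takes the disc of radius $R$ to this disc. It replaces $a_i^\pm$ by $\Lambda^{i-1}a_i^\pm$ and $b$ by $b/\Lambda$, and these are small if $\varepsilon$ is small.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Example}

We realize the maximum of Corollary~\ref{cor-max} for $N=n=3$ and $g(x)=x$. From \eqref{Cpq},
$$
C_{2,1}=\frac29,\qquad C_{2,3}=\frac{14}{15},\qquad C_{2,5}=\frac{26}{21},\qquad C_{4,1}=-\frac{74}{75},\qquad C_{4,3}=\frac{58}{525},
$$
in agreement with the signs in Lemma~\ref{lm-second}. Consider \eqref{sysb} with $b=-12\varepsilon^2$ and
$$
F^-(x)=-\varepsilon\Big(\frac{315}{2}x+\frac{15}{14}x^3\Big),\qquad
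F^+(x)=-F^-(x)+\varepsilon x^2-\frac{\varepsilon^2}{\pi}\Big(100x+\frac{80}{3}x^3\Big).
$$
Since $g$ is linear, $W$ does not depend on its last argument. Hence \eqref{dec} holds on any bounded set of values of $r$ when $\varepsilon$ is small. As $\varepsilon\to0$, the functions $u_0,u_1,u_3,u_{2,1},u_{2,3}$ tend to $2$, $\pi/2$, $3\pi/8$, $2/9$, $14/15$, uniformly on bounded complex discs. Therefore
$$
\varepsilon^{-2}\D(r)\longrightarrow24-50r+35r^2-10r^3+r^4=(r-1)(r-2)(r-3)(r-4).
$$
For small $\varepsilon\ne0$ the system has four hyperbolic crossing cycles, close to the circles of radii $1,2,3,4$. The first and third are stable, and the other two are unstable. By Corollary~\ref{cor-max}, for any fixed $R>4$ and sufficiently small $\varepsilon$ there is no other crossing cycle in the disc of radius $R$.

The terms in $r^2$ and $r^4$ come from the products $\sigma_2a_1^-$ and $\sigma_2a_3^-$. The part of \eqref{dec} that is linear in the parameters contains only the powers $1,r,r^3$. Thus first order averaging accounts for at most two cycles in this family, while the exact number is four.

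%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
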